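\documentclass[preprint,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jet}{\operatorname{jet}}
\newcommand{\saw}{\operatorname{saw}}
\newcommand{\rnd}{\operatorname{rnd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\len}{\operatorname{len}}
\allowdisplaybreaks

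\begin{document}

\begin{frontmatter}
\title{A Characterization of the Functions Approximated by the\\
General Purpose Analog Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The General Purpose Analog Computer (GPAC) generates the solutions of
polynomial differential equations. Bournez, Gra\c{c}a and Pouly call a
function GPAC-approximable if one polynomially bounded generable function
approximates it with error $e^{-\mu}$ on its whole domain, away from a set of
exceptions. They showed that this property is preserved by finite piecewise
definitions and by periodic repetition.

We determine all GPAC-approximable functions of one variable, for every set of
exceptions and every generable field of constants. They are the polynomial
time computable smooth functions whose derivatives satisfy, at each point, an
explicit condition of finite order.

In any number of variables, we characterize the approximable functions with
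finitely many analytic pieces, and we describe the effect of the rate of
approximation. Error $1/\mu$ is possible exactly for functions with a
H\"older-type modulus and efficiently computable values. An error below every
power of $1/\mu$ forces the function to be exactly generable on each component
of a dense open set. An error below every $e^{-\mu^k}$ is possible only for
restrictions of generable functions.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The General Purpose Analog Computer of \citet{Sha41} is a circuit made of
constants, adders, multipliers and integrators. In the formulation of
\citet{GC03}, its outputs are the components of solutions of polynomial
ordinary differential equations. \citet{BGP17a} extended the model to several
variables, and isolated the class $\operatorname{GVAL}[\poly]$ of functions
generated with polynomially bounded internal values.

These functions are analytic, so operations such as tests and rounding can
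only be approximated. In \citet{BGP17a}, a function $f$ is called
\emph{GPAC-approximable over $I$ but $\Gamma$} if a single
$g\in\operatorname{GVAL}[\poly]$ satisfies
\begin{equation}\label{eq:approx}
|f(x)-g(x,\mu,\lambda)|\leqslant e^{-\mu}
\quad\text{for all }x\in I,\ \mu,\lambda>0
\text{ with }\dist(x,\Gamma)\geqslant1/\lambda .
\end{equation}
The two approximation theorems of that paper concern functions of one
variable. They state that a function is approximable if it consists of
finitely many approximable pieces, or if it repeats one approximable piece
periodically. The same paper points to a trade-off between the bound on $g$
and the error, but does not determine it.

Our main result, Theorem~\ref{th:main}, replaces these sufficient conditions
by a necessary and sufficient one. Informally, a function of one variable is
GPAC-approximable if and only if it is smooth away from $\Gamma$ and has the
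following two properties at the points $x$ with $|x|\leqslant N$ and
$\dist(x,\Gamma)\geqslant1/N$. First, $f(x)$ can be computed within $2^{-N}$
in time polynomial in $N$. Second, the first few derivatives of $f$ at $x$
agree within $2^{-N}$ with those of some solution of a fixed polynomial
differential equation, whose value at $x$ has polynomial size. No relation is
required between the solutions attached to different points. There may be
infinitely many pieces, and $\Gamma$ may be uncountable or uncomputable.

We also settle the trade-off in any number of variables. The following table
describes what can be approximated when $e^{-\mu}$ is replaced by another
error in \eqref{eq:approx}.

\begin{center}
\begin{tabular}{@{}p{3.1cm}p{8.4cm}@{}}
\toprule
Error & Approximable functions\\
\midrule
$1/\mu$ & Exactly those with a H\"older-type modulus that can be computed
within $1/N$ in time $\poly(N)$ (Theorem~\ref{th:holder}).\\
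Below every $\mu^{-k}$ & Only smooth functions that are generable on each
component of a dense open set (Theorem~\ref{th:rigid}).\\
$e^{-\mu}$ & In one variable, exactly those described above
(Theorem~\ref{th:main}). With finitely many analytic pieces and real
constants, exactly those whose pieces are generable
(Theorem~\ref{th:pieces}).\\
Below every $e^{-\mu^k}$ & Only restrictions of functions generable on all of
$I$ (Theorem~\ref{th:superexp}).\\
\bottomrule
\end{tabular}
\end{center}

For example, the prime counting function, the Gauss map and the Cantor
staircase are GPAC-approximable with their natural exceptions. Euler's Gamma
function is not approximable on any interval, and the entire function
$\sin(x)/x$ needs an exception at $0$. The last line of the table shows that
the error in the theorems of \citet{BGP17a} is optimal, up to replacing $\mu$
by a power of $\mu$. One question remains open: the conditions of
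Theorem~\ref{th:main} are necessary in every dimension, but we prove that they
are sufficient only in dimension one (see Remark~\ref{rem:open}).

The closest later work is the universal differential equation of \citet{BP20}.
Its solutions approximate every continuous function on $\R$ with any
prescribed continuous error, but without a polynomial bound on the internal
values. Our results show what is left of this universality under such a bound.
\citet{BGP17b} characterized the polynomial time computable real functions by
polynomial differential equations. There the argument $x$ is placed in the
initial condition, and the output need not be a generable function of $x$. We
use their theorem as a tool. \citet{PZ19} obtain the Gamma function by adding
limit units and function-valued channels to the model. \citet{CH26} study the
speed at which bounded systems converge to a limit. To our knowledge, no
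characterization of the functions satisfying \eqref{eq:approx} was known.

Several ingredients are classical. Applying Hilbert's basis theorem to pairs
of states comes from observability theory \citep{Son79}, and deriving linear
differential equations from chains of ideals appears in \citet{NY99}. Periodic
assignment by a differential equation goes back to \citet{Bra95}. Combining
two shifted roundings is an idea used in \citet{BGP17b}.

The remaining sections are arranged in this order:
\begin{itemize}
\item Section~\ref{sec:def} gives the definitions and the known results on
which we rely.
\item Section~\ref{sec:rigid} finds the obstructions to approximation. On the
way, it shows that generability by a fixed system can be checked locally.
\item Section~\ref{sec:tools} builds polynomially bounded generable functions
that replay a computed sequence of trajectories of a differential equation.
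\item Section~\ref{sec:approx} proves the three characterizations and gives
examples.
\end{itemize}

\subsection{Notations}

We write $\nrm{\cdot}$ for the infinity norm, $\dist$ for the associated
distance, with $\dist(x,\emptyset)=\infty$, and $|\cdot|_2$ for the Euclidean
norm. The symbol $\poly$ stands for a polynomial that depends only on objects
fixed beforehand. The $r$-jet of a smooth function is
$\jet_rf(x)=(\partial^\alpha f(x))_{|\alpha|\leqslant r}$. Polynomial time
computability of real numbers and functions is meant as in \citet{Ko91}, and
$\R_P$ is the field of polynomial time computable reals.

Throughout, $I\subseteq\R^d$ is a product of nonempty open intervals, bounded
or not, and $\Gamma\subseteq I$ is arbitrary. After a rational translation we
assume that $0\in I$. We put
\begin{align*}
I^*&=\{x\in I:\dist(x,\Gamma)>0\},\\
D_N&=\{x\in I:\nrm{x}\leqslant N,\ \dist(x,\Gamma)\geqslant1/N\}.
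\end{align*}
The interiors of the sets $D_N$ increase to $I^*$. Vector-valued functions are
treated componentwise.

\section{Generable and approximable functions}\label{sec:def}

A \emph{system} is a tuple $p=(p_1,\dots,p_d)$ of polynomial maps
$\R^n\to\R^n$. A \emph{solution} is a map $y$ from an open subset of $\R^d$ to
$\R^n$ with $\partial_jy=p_j(y)$ for all $j$. Coefficients can be turned into
constant components of $y$, so we may always assume that $p$ has rational
coefficients.

A field $\K\subseteq\R$ is \emph{generable} if $y(\K)\subseteq\K^n$ for every
solution $y:\R\to\R^n$ whose coefficients and value at $0$ lie in $\K$. The
field $\R$ is generable. There is a smallest generable field, which contains
$\pi$ and $\ln2$ and is contained in $\R_P$ \citep{BGP17a}. We fix a generable
field $\K$.

\begin{definition}[Generable function]
A function $f$ on a connected open set $U\subseteq\R^d$ is \emph{generable} if
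$f=y_1$ for a solution $y$ on $U$ of some system $p$. It belongs to
$\G=\operatorname{GVAL}_\K[\poly]$ if $p$ and $y$ can be chosen so that:
\begin{itemize}
\item $p$ has coefficients in $\K$, and $y(x_0)\in\K^n$ for some
$x_0\in U\cap\K^d$;
\item $\nrm{y(x)}\leqslant\poly(\nrm{x})$ for all $x\in U$.
\end{itemize}
\end{definition}

Thus the word ``generable'' alone allows real constants and imposes no bound.
Such functions are also called Noetherian.

\begin{definition}[Approximable function]
Let $\varepsilon$ be positive and nonincreasing on $(0,\infty)$. A function
$f:I\to\R$ is \emph{approximable over $I$ but $\Gamma$ with error
$\varepsilon$} if there is $g\in\G$, defined on $I\times(0,\infty)^2$, such
that
\[|f(x)-g(x,\mu,\lambda)|\leqslant\varepsilon(\mu)
\quad\text{whenever }\dist(x,\Gamma)\geqslant1/\lambda.\]
It is \emph{GPAC-approximable} if this holds with $\varepsilon(\mu)=e^{-\mu}$.
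\end{definition}

The field $\K$ may contain uncomputable numbers, so the matching algorithms
must have access to them.

\begin{definition}[$\K$-algorithm]
A \emph{$\K$-algorithm} is a polynomial time algorithm that may ask for
approximations of finitely many fixed elements of $\K$. An approximation
within $2^{-m}$ costs $m$ steps. The algorithm must meet its specification
whichever approximations it receives.
\end{definition}

\begin{remark}[The two extreme cases]\label{rem:advice}
If $\K\subseteq\R_P$, this is ordinary polynomial time. If $\K=\R$, any
sequence of words $w_n$ of length $\poly(n)$ is produced by a $\K$-algorithm
from $n$ in unary. Indeed, one can concatenate self-delimiting codes of the
words and store them in one real with ternary digits $0$ and $2$, as in
\citet{SS94}.
\end{remark}

We use three known results.

\begin{proposition}[Stability, \citealp{BGP17a}]\label{prop:stable}
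The class $\G$ contains the polynomials over $\K$, the functions $\sin$,
$\cos$, $\tanh$, $\arctan$ on $\R$, and the functions $e^{-x}$, $1/x$,
$1/\sqrt{x}$ on $(a,\infty)$ for $a>0$. It is closed under sums, products,
composition and partial derivatives. It contains every polynomially bounded
solution of $w'=V(t,w)$ with $V\in\G$ and initial data in $\K$. A function of
$\G$ with convex domain is bounded by $\poly(R)$ and is $\poly(R)$-Lipschitz
on the ball of radius $R$.
\end{proposition}

\begin{proposition}[Numerical solution, \citealp{BGP12,PG16}]\label{prop:solve}
Fix a polynomial vector field with rational coefficients. Given a bound $A$
for a solution $y$ on $[0,1]$ and access to approximations of $y(0)$, one can
compute $y(1)$ within $2^{-N}$ in time $\poly(A,N)$.
\end{proposition}

\begin{proposition}[Polynomial length, \citealp{BGP17b}]\label{prop:length}
Let $F:[0,1]\to\R$ be polynomial time computable. There are polynomial maps
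$p,q$ with rational coefficients and a polynomial $\Theta$ with the following
property. For $x\in[0,1]$, the solution of $y'=p(y)$, $y(0)=q(x)$ exists on
$[0,\infty)$, its length $\len(t)=\int_0^t\nrm{y'}$ is at least $t$, and
$|y_1(t)-F(x)|\leqslant e^{-\mu}$ whenever $\mu\geqslant0$ and
$\len(t)\geqslant\Theta(\mu)$.
\end{proposition}

\section{Rigidity of approximable functions}\label{sec:rigid}

This section shows that a small error transfers the differential equations of
$g$ to $f$. The dimension $d$ is arbitrary.

\subsection{Jets of solutions}

Fix a system $p$ with rational coefficients. Let $L_j$ be the derivation of
$\Q[Y_1,\dots,Y_n]$ along $p_j$, and define
\[h_\alpha=L_1^{\alpha_1}\cdots L_d^{\alpha_d}Y_1,\qquad
\Phi_r=(h_\alpha)_{|\alpha|\leqslant r}.\]
Every solution satisfies $\jet_ry_1=\Phi_r(y)$. By Hilbert's basis theorem,
there is an integer $r=r(p)$ such that for every $\beta$,
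\begin{equation}\label{eq:hilbert}
h_\beta(Y)-h_\beta(Z)=\sum_{|\alpha|\leqslant r}
a_{\alpha\beta}(Y,Z)\big(h_\alpha(Y)-h_\alpha(Z)\big)
\end{equation}
with polynomials $a_{\alpha\beta}$.

Let $\psi(x,z)$ be the value at time $1$, when it exists, of the solution of
\begin{equation}\label{eq:ray}
w'=\sum\nolimits_jx_jp_j(w),\qquad w(0)=z.
\end{equation}
The map $\psi$ is analytic, and its Taylor coefficients at $x=0$ are
polynomials in $z$. A solution $y$ on a convex set containing $\xi$ equals
$\psi(x-\xi,y(\xi))$. Let $\Sigma$ be the set of $z$ through which a local
solution passes. Then $z\in\Sigma$ if and only if all Taylor coefficients of
the maps $\partial_j\psi-p_j(\psi)$ vanish at $z$. So $\Sigma$ is a real
algebraic set, equal to $\R^n$ if $d=1$. For $z\in\Sigma$, analytic
continuation shows that $\psi(\cdot,z)$ is a solution on its whole domain,
which is star-shaped.

The next lemma turns pointwise information on jets into approximation by one
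solution.

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $r=r(p)$. There is $c_p$ such that the following holds when
$A\geqslant2$, $z\in\Sigma$, $\nrm{z}\leqslant A$ and
$\nrm{x-\xi}\leqslant A^{-c_p}$.
\begin{itemize}
\item[(a)] The value $\psi(x-\xi,z)$ exists and has norm at most $A+1$.
\item[(b)] Let $f$ be smooth near $[\xi,x]$, and let
$\nrm{\Phi_r(z)-\jet_rf(\xi)}\leqslant\eta$. Assume that for each
$x'\in[\xi,x]$ there is $z'$ with $\nrm{z'}\leqslant A$ and
$\nrm{\Phi_{r+1}(z')-\jet_{r+1}f(x')}\leqslant\eta$. Then
$|\psi_1(x-\xi,z)-f(x)|\leqslant5\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $p$ is bounded by $\poly(A)$ on the ball of radius
$A+1$. For (b), put $y=\psi(\cdot-\xi,z)$ and $E=\jet_r(y_1-f)$. At
$x'\in[\xi,x]$ and for $|\beta|\leqslant r+1$, identity \eqref{eq:hilbert}
gives
\[|\partial^\beta(y_1-f)|\leqslant|h_\beta(y)-h_\beta(z')|+\eta
\leqslant\poly(A)\,(\nrm{E}+\eta).\]
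This bounds the first derivatives of $E$. By Gronwall's inequality along the
segment, $\nrm{E(x)}+\eta\leqslant2\eta\exp(\poly(A)A^{-c_p})\leqslant2e\eta$
if $c_p$ is large enough. \qed
\end{proof}

\subsection{From local to global generability}

A function may be generable near every point while the auxiliary components
of each local solution blow up further away. We show that one can then change
the system so as to remove all these singularities at once.

\begin{proposition}[Locality]\label{prop:local}
Let $f$ be analytic on a connected open set $U'$, and let $U\subseteq U'$ be
open and nonempty. Assume that, for a fixed system $p$, the function $f$ is
the first component of a solution near each point of $U$. Then there are
analytic functions $s_1=f,s_2,\dots,s_l,\Delta$ on $U'$ such that $\Delta$ has
no zero in $U$, and $(s_1,\dots,s_l,1/\Delta)$ solves a system on
$\{\Delta\neq0\}$. In particular, $f$ is generable on $U$ if $U$ is connected.
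\end{proposition}

\begin{proof}
Let $r=r(p)$ and $R=\R[\partial^\alpha f:|\alpha|\leqslant r]$. This is a
domain of analytic functions on $U'$. Let $F$ be its fraction field, of
transcendence degree $k$ over $\R$. Let $S$ be the integral closure of $R$ in
$F$. It is a finitely generated $\R$-algebra. Its elements are analytic on
$U'$, because rings of analytic germs are integrally closed.

Fix $x\in U$, and let $\mathfrak m\subset S$ be the ideal of functions
vanishing at $x$. The main point is to show that $S_{\mathfrak m}$ is stable
under the $\partial_j$. Take a solution $y$ near $x$ with $y_1=f$. Let $B$ be
the localization of the ring of germs $\R[y_1,\dots,y_n]$ at the germs
vanishing at $x$. It contains $R$ and is stable under the $\partial_j$. Let
$\mathfrak n$ be its maximal ideal, $E$ its fraction field, and $e=\dim B$ the
transcendence degree of $E$ over $\R$.

Substituting $Y=y\otimes1$ and $Z=1\otimes y$ in \eqref{eq:hilbert} gives
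$\partial^\beta f\otimes1=1\otimes\partial^\beta f$ in $E\otimes_FE$. Hence
$\partial^\beta f\in F$ for every $\beta$, and $F$ is stable under the
$\partial_j$. It therefore suffices to prove that $S_{\mathfrak m}=F\cap B$.

We use a standard argument on connections \citep[\S8]{Kat70}. Let $M$ be a
finitely generated $B$-module with additive maps $\nabla_j$ such that
$\nabla_j(bm)=(\partial_jb)m+b\nabla_jm$. Then $M$ is free. Indeed, the
coefficients of the relations among a minimal set of generators generate an
ideal $\mathfrak a\subseteq\mathfrak n$. Applying $\nabla_j$ to a relation
shows that $\partial_j\mathfrak a\subseteq\mathfrak a$. So the elements of
$\mathfrak a$ have zero Taylor series at $x$, and $\mathfrak a=0$.

This applies to the module of differentials $M=\Omega^1_{B/\R}$, with
$\nabla_j(\mathrm db)=\mathrm d(\partial_jb)$. Let $M_0$ be the submodule
generated by the $\mathrm d(\partial^\alpha f)$ with $|\alpha|\leqslant r$.
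Differentiating \eqref{eq:hilbert} in $Y$ and setting $Z=Y$ shows that $M_0$
contains every $\mathrm d(\partial^\beta f)$. So $M_0$ is stable under the
$\nabla_j$, and $M/M_0=\Omega^1_{B/R}$ is free as well. Tensoring with $E$
shows that the ranks of $M$ and $M/M_0$ are $e$ and $e-k$.

Now $M/\mathfrak nM=\mathfrak n/\mathfrak n^2$. Thus $B$ is regular, hence
normal, and $S_{\mathfrak m}\subseteq F\cap B$. Moreover, the image of $M_0$
in $\mathfrak n/\mathfrak n^2$ has dimension $k$. So $B$ has a regular system
of parameters $u_1,\dots,u_k,v_1,\dots,v_{e-k}$ with all $u_i\in R$, and its
completion is $\R[[u,v]]$. The field $F$ is algebraic over $\R(u)$, so the
derivations $\partial/\partial v_i$ vanish on it. Consequently
$F\cap B\subseteq\R[[u]]$.

The induced map $\widehat{S_{\mathfrak m}}\to\R[[u]]$ is surjective, since
$u_i\in\mathfrak m$. Its source is a domain of dimension $k$, by Zariski's
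theorem on the completions of normal varieties
\citep[Ch.~VIII, \S13]{ZS60}. So the map is an isomorphism. If $a/b\in F\cap B$
with $a,b\in S$, then
$a\in b\widehat{S_{\mathfrak m}}\cap S_{\mathfrak m}=bS_{\mathfrak m}$. This
proves that $S_{\mathfrak m}=F\cap B$.

Finally, write $S=\R[s_1,\dots,s_l]$ with $s_1=f$. Consider the ideal of all
$b\in S$ such that $b\,\partial_js_i\in S$ for all $i,j$. We have shown that
it has no common zero in $U$. Let $\Delta$ be the sum of the squares of a
finite set of generators. Then $\Delta$ has no zero in $U$, and $S[1/\Delta]$
is stable under the $\partial_j$. This gives the required system. \qed
\end{proof}

\subsection{Limits of generable functions}

We call $\varepsilon$ \emph{superpolynomial} if $\varepsilon(\mu)=O(\mu^{-k})$
for every $k$.

\begin{lemma}[Convergence of jets]\label{lem:conv}
Let $f$ be approximable over $I$ but $\Gamma$ with superpolynomial error
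$\varepsilon$. Then $f\in C^\infty(I^*)$. There are a system $p$ and solutions
$y^m$ on $I$, bounded by $\poly(m)$ on $I\cap[-m,m]^d$, such that for every
$\alpha$, all large integers $m$ and all $x\in D_{m/2}$,
\begin{equation}\label{eq:conv}
|h_\alpha(y^m(x))-\partial^\alpha f(x)|\leqslant
\sum_{l\geqslant m}\poly(l)\,\varepsilon(l)^{1/(|\alpha|+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be the solution that defines $g$. Put $y^m(x)=y(x,m,m)$, and keep only
the equations for the derivatives in $x$. Let $k=|\alpha|$. On a cube $Q$ of
side $\delta$, every smooth function $u$ satisfies
\[\sup_Q|\partial^\alpha u|\leqslant C\Big(\delta^{-k}\sup_Q|u|
+\delta\max_{|\beta|=k+1}\sup_Q|\partial^\beta u|\Big),\]
where $C$ depends only on $k$ and $d$. For $\delta=1$ this follows from
Taylor's formula and the equivalence of norms on polynomials of degree at most
$k$. The general case follows by scaling.

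Take $u=y_1^{l+1}-y_1^l$ and $\delta=\varepsilon(l)^{1/(k+1)}$. For
$l\geqslant m$ and $m$ large, we have $\delta\leqslant1/l$, and each
$x\in D_{m/2}$ is a vertex of a cube $Q\subseteq D_l$ of side $\delta$. On $Q$
we have $|u|\leqslant2\varepsilon(l)$ and
$|\partial^\beta u|\leqslant\poly(l)$. Hence
$|\partial^\alpha u(x)|\leqslant\poly(l)\delta$. Summing over $l$ shows that
all derivatives of $y_1^m$ converge uniformly on each $D_N$. Since
$y_1^m\to f$ there, the lemma follows. \qed
\end{proof}

\begin{theorem}[Rigidity]\label{th:rigid}
Let $f$ be approximable over $I$ but $\Gamma$ with superpolynomial error.
Then:
\begin{itemize}
\item[(a)] there is one system such that, at every point of $I^*$, the Taylor
series of $f$ is that of the first component of a solution;
\item[(b)] $f$ is analytic on a dense open subset of $I^*$;
\item[(c)] $f$ is generable on every connected open subset of $I^*$ on which
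it is analytic.
\end{itemize}
\end{theorem}

\begin{proof}
Take $p$ and $y^m$ from Lemma~\ref{lem:conv}. For $x\in I^*$, let
\[W_x=\{z\in\Sigma:h_\alpha(z)=\partial^\alpha f(x)\text{ for all }\alpha\}.\]
This algebraic set is defined by finitely many polynomials $q_1,\dots,q_s$,
each of which either vanishes on $\Sigma$ or has the form
$h_\alpha-\partial^\alpha f(x)$. By \eqref{eq:conv}, $q_i(y^m(x))$ tends to
$0$ faster than every power of $1/m$.

Suppose that $W_x$ is empty. The real Nullstellensatz \citep[Ch.~4]{BCR98}
gives polynomials $b_i$ and a sum of squares $\sigma$ with
$1+\sigma=\sum_ib_iq_i$. At $y^m(x)$ the left side is at least $1$. The right
side tends to $0$, because $\nrm{y^m(x)}\leqslant\poly(m)$. This contradiction
proves (a).

For an integer $A\geqslant2$, let $X_A$ be the set of $x\in I^*$ such that
$W_x$ has a point of norm at most $A$. By compactness $X_A$ is closed in
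$I^*$, and by (a) these sets cover $I^*$. By Baire's theorem, the union of
their interiors is dense. Near an interior point of $X_A$,
Lemma~\ref{lem:shadow} with $\eta=0$ shows that $f$ is the first component of
a solution. This proves (b).

Where $f$ is analytic, (a) says that it agrees locally with the first
component of a solution of $p$. So (c) follows from
Proposition~\ref{prop:local}. \qed
\end{proof}

\begin{corollary}[Analytic functions on compact boxes]
Let $\K=\R$, let $I$ be bounded, and let $f$ be analytic near $\overline I$.
Then $f$ is GPAC-approximable over $I$ without exceptions if and only if its
restriction to $I$ belongs to $\G$.
\end{corollary}

\begin{proof}
A function of $\G$ approximates itself. Conversely, for large $m$ the map
$y^m$ is Lipschitz on $I$. It extends to $\overline I$ with values in
$\Sigma$, and \eqref{eq:conv} holds there. So the proof of (a) applies at
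every point of $\overline I$. By Proposition~\ref{prop:local}, $f$ is the
first component of a solution defined near $\overline I$, and this solution is
bounded on $I$. \qed
\end{proof}

For fixed $k\geqslant1$, the errors $e^{-\mu}$ and $e^{-\mu^k}$ define the
same class, by a polynomial change of $\mu$. Beyond these rates, the
exceptions are of no use.

\begin{theorem}[Optimality of the exponential error]\label{th:superexp}
Let $f$ be approximable over $I$ but $\Gamma$ with an error satisfying
$\varepsilon(\mu)=O(e^{-\mu^k})$ for every $k$. Then $f$ coincides on $I^*$
with a function that is generable on all of $I$.
\end{theorem}

\begin{proof}
We may assume that there is a point $\xi\in I^*$. With the notation of the
proof of Theorem~\ref{th:rigid}, $W_\xi$ is the nonempty real zero set of
$P=\sum_iq_i^2$. The inequality of \citet{Hor58} gives $a,b,C>0$ such that
\[\dist(z,W_\xi)^a\leqslant C(1+\nrm{z})^bP(z)\qquad(z\in\R^n).\]
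By \eqref{eq:conv}, there are therefore $z^m\in W_\xi$ with
$\nrm{z^m-y^m(\xi)}=O(e^{-m^k})$ for every $k$.

Let $m$ be large and $x\in I_m=I\cap(-m,m)^d$. The curve
$t\mapsto y^m(\xi+t(x-\xi))$, $0\leqslant t\leqslant1$, solves \eqref{eq:ray}
with direction $x-\xi$. Within distance $1$ of this curve, the equation has
Lipschitz constant $\poly(m)$. By Gronwall's inequality, $\psi(x-\xi,z^m)$
exists and
\[\nrm{\psi(x-\xi,z^m)-y^m(x)}\leqslant
e^{\poly(m)}\nrm{z^m-y^m(\xi)}\leqslant e^{-m}.\]
So $\psi(\cdot-\xi,z^m)$ is a solution on $I_m$. The first components of these
solutions have the same Taylor series at $\xi$. They are therefore
restrictions of one analytic function on $I$, which equals $\lim y_1^m=f$ on
$I^*$. It is generable by Proposition~\ref{prop:local}. \qed
\end{proof}

\section{Programming with generable functions}\label{sec:tools}

We now turn to constructions. The difficulty is that the solution of a
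differential equation need not be a generable function of its initial value.
We avoid it by visiting the required initial values one after the other along
a single trajectory. Membership in $\G$ follows from
Proposition~\ref{prop:stable} unless another reason is given.

\subsection{Switching and gluing}

We begin with variants of the switching and rounding functions of
\citet{BGP17a}. For $0<a<b<1/2$, choose a rational
$\gamma\in(\cos2\pi b,\cos2\pi a)$ and a large integer $C$. For $\nu>0$, let
\[\chi_{a,b}(t,\nu)=\tfrac12+\tfrac12\tanh\big(C\nu(\cos2\pi t-\gamma)\big).\]
This function takes values in $(0,1)$. It is within $e^{-\nu}$ of $1$ if
$\dist(t,\Z)\leqslant a$, and within $e^{-\nu}$ of $0$ if
$\dist(t,\Z)\geqslant b$. Let also
\[\saw(t,\nu)=\frac1\pi\arctan
\frac{\sin2\pi t}{2+\cos2\pi t-\chi_{3/8,7/16}(t,\nu)},\]
and $\rnd(t,\nu)=t-\saw(t,\nu)$. The denominator is at least
$\min(1+\gamma,1/2)>0$, so these functions belong to $\G$. We have
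$|\saw|<1/2$. Since $\tan\pi t=\sin2\pi t/(1+\cos2\pi t)$,
\[\rnd(t,\nu)=n+O(e^{-\nu})\qquad\text{if }n\in\Z,\ |t-n|\leqslant3/8.\]

\begin{lemma}[Gluing]\label{lem:glue}
Let $G\in\G$ be defined on $\R^k\times\R^l$. There is $\widetilde G\in\G$ on
$\R^k\times\R^l\times\R$ such that $\widetilde G(t,v,\mu)$ is always within
$e^{-\mu}$ of the convex hull of $\{G(j,v):j\in\Z^k,\ \nrm{j-t}<1\}$.
\end{lemma}

\begin{proof}
Let $\nu=C(1+\mu^2+|t|_2^2+|v|_2^2)$. For $\tau\in\R$ and $i\in\{0,1\}$, put
\[\omega_0(\tau)=\chi_{1/8,3/8}(\tau/2,\nu),\quad \omega_1=1-\omega_0,\quad
\rho_i(\tau)=i+2\rnd\big((\tau-i)/2,\nu\big).\]
If $\dist(\tau,i+2\Z)\leqslant3/4$, then $\rho_i(\tau)$ is within
$O(e^{-\nu})$ of the nearest point of $i+2\Z$. Otherwise
$\omega_i(\tau)\leqslant e^{-\nu}$. In both cases $|\rho_i(\tau)-\tau|<1$.
Define
\[\widetilde G(t,v,\mu)=\sum_{i\in\{0,1\}^k}
\Big(\prod_{a=1}^k\omega_{i_a}(t_a)\Big)
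G\big(\rho_{i_1}(t_1),\dots,\rho_{i_k}(t_k),v\big).\]
The weights are positive and sum to $1$. Replace each $\rho_{i_a}(t_a)$ by the
nearby integer in the first case, and by $\lfloor t_a\rfloor$ in the second.
This gives a point of the convex hull. It changes the sum by at most
$\poly(\nrm{t},\nrm{v})e^{-\nu}$, which is at most $e^{-\mu}$ if $C$ is large.
\qed
\end{proof}

\subsection{Replaying trajectories}

\begin{definition}[Interpolable sequence]
A sequence of vectors $(a_n)_{n\geqslant1}$ is \emph{interpolable} if for
every $c$ there is $\ell\in\G$ on $\R$ with
$\nrm{\ell(n)-a_n}\leqslant e^{-n^c}$ for all large $n$. A sequence of curves
$(Y_n)$ is \emph{interpolable} if for every $c$ there is $H\in\G$ on $\R^2$
with $\nrm{H(n,s)-Y_n(s)}\leqslant e^{-n^c}$ for all large $n$ and all
$s\in[-1,1]$.
\end{definition}

Interpolable sequences of vectors are closed under polynomial maps over $\K$.
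A sequence that is, for every $c$, within $e^{-n^c}$ of an interpolable one is
itself interpolable.

\begin{remark}[Half-lines]\label{rem:half}
Let $w\in\G$ be defined on $(t_0,\infty)$, and let $t_1>t_0$ be an integer.
For odd $k$, the function $w\big(t_1+(t-t_1)\tanh((t-t_1)^k)\big)$ belongs to
$\G$ and is defined on $\R$. If $k>c$, it is within $e^{-t^c}$ of $w(t)$ for
large $t$. In particular, $(2^{-n})$ is interpolable.
\end{remark}

\begin{lemma}[Replay]\label{lem:replay}
Let $V:\R^m\to\R^m$ belong to $\G$ and let $(a_n)$ be interpolable. Assume
that the solution of $Y_n'=V(Y_n)$, $Y_n(0)=a_n$ exists on $[-2,2]$ and is
bounded there by $\poly(n)$. Then the sequence of curves $(Y_n)$ is
interpolable.
\end{lemma}

\begin{proof}
Choose $b\geqslant1$ with $\nrm{Y_n}\leqslant n^b$ for large $n$. Let
$\Lambda_n=\poly(n)$ bound $V$ and its Lipschitz constant on the ball of
radius $5n^b$. Given $c$, choose an integer $k>c$ with $\Lambda_n=o(n^k)$.
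Then choose $\ell\in\G$ interpolating $(a_n)$ within $e^{-n^k}$. Call a
quantity \emph{negligible} if it is at most $\poly(n)e^{-n^k}$.

With $\nu=t^{k+1}$ and $\chi=\chi_{1/16,1/10}$, define for $t>0$
\[u(t)=16\saw(t,\nu)\chi(t,\nu),\qquad\theta(t)=\nu\,\chi(t+\tfrac14,\nu).\]
For a large integer $n_0$, consider
\[w'=u'(t)V(w)+\theta(t)\big(\ell(\rnd(t,\nu))-w\big),\qquad
w(n_0-\tfrac38)=0.\]
The second term resets $w$ to $a_n$, and the first one moves it along $Y_n$.
We assume that $\nrm{w(n-\frac38)}\leqslant n^b+1$ and follow $w$ for one unit
of time. The constants below do not depend on $n_0$.

\emph{Reset: $t\in[n-\frac38,n-\frac18]$.} The time derivative of a switch
$\chi$ is at most $\poly(t)\chi(1-\chi)$ in absolute value. So $u$ and $u'$
are negligible here, and so is $\ell(\rnd(t,\nu))-a_n$. As long as
$\nrm{w}\leqslant5n^b$, the quantity $(w-a_n)'+\theta(w-a_n)$ is therefore
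negligible. Since $\theta\geqslant0$, variation of constants gives
\[\nrm{w(t)-a_n}\leqslant(2n^b+1)\exp\Big(-\int_{n-3/8}^t\theta\Big)
+\poly(n)e^{-n^k}.\]
Thus $w$ stays in the ball. We have $\theta\geqslant\nu/2$ on a subinterval of
length $1/8$, so the full integral exceeds $n^k$. Hence $w(n-\frac18)-a_n$ is
negligible.

\emph{Play: $t\in[n-\frac18,n+\frac58]$.} Here $\theta$ is negligible and
$|u|\leqslant2$. We claim that $\int|u'|=O(1)$ on this interval. For
$|t-n|\geqslant1/10$, the derivative $u'$ is negligible. For
$|t-n|\leqslant1/10$, the factor $\saw$ and its time derivative are bounded,
so it suffices to bound the variation of $\chi$. This variation is negligible
on $|t-n|\leqslant1/16$. On each of the two remaining intervals, the argument
of $\tanh$ has derivative
\[Ct^k\big((k+1)(\cos2\pi t-\gamma)-2\pi t\sin2\pi t\big),\]
whose sign is constant for large $n$. So $\chi$ is monotone there, and the
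claim follows.

Let $Z(t)=Y_n(u(t))$. Then $Z'=u'V(Z)$, and $w-Z$ is negligible at
$n-\frac18$. As long as $\nrm{w-Z}\leqslant1$, we have
$\nrm{(w-Z)'}\leqslant\Lambda_n|u'|\,\nrm{w-Z}+\poly(n)e^{-n^k}$. Gronwall's
inequality gives
\[\nrm{w-Z}\leqslant e^{O(\Lambda_n)}\poly(n)e^{-n^k}\leqslant e^{-n^k/2}\]
on the whole interval. In particular $\nrm{w(n+\frac58)}\leqslant n^b+1$, which
completes the induction.

So $w$ exists for all later times, is polynomially bounded, and belongs to
$\G$. For $|s|\leqslant1$, the difference $u(n+s/16)-s$ is negligible. Hence
$\nrm{w(n+s/16)-Y_n(s)}\leqslant2e^{-n^k/2}$ for large $n$. Replace $w$ by a
function on $\R$ as in Remark~\ref{rem:half}, and put $H(t,s)=w(t+s/16)$. \qed
\end{proof}

\subsection{Computed sequences}

\begin{lemma}[Computation]\label{lem:compute}
Let $F_n:[0,1]\to\R$ be bounded by $\poly(n)$. Assume that one machine
computes $F_n$ within $2^{-k}$ in time $\poly(n+k)$. If $(x_n)$ is an
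interpolable sequence in $[0,1]$, then $(F_n(x_n))$ is interpolable.
\end{lemma}

\begin{proof}
Dividing by a polynomial, we assume that $|F_n|\leqslant1$. Put
$a_n=F_n(x_n)$. Define $F$ on $[0,1]$ by $F(0)=F(1)=0$ and
\[F\big(2^{-n}(1+x/2)\big)=2^{-n}F_n(x)\qquad(n\geqslant1,\ x\in[0,1]),\]
with affine interpolation on the remaining intervals. To compute $F$ within
$2^{-k}$, only the indices $n\leqslant k+O(1)$ matter. So $F$ is polynomial
time computable. Take $p,q,\Theta$ from Proposition~\ref{prop:length}, where
$p$ has $m$ components and $\Theta$ has nonnegative integer coefficients.

The vector field $V=p/\sqrt{1+|p|_2^2}$ is bounded and belongs to $\G$. Its
trajectory from $q(x)$ reaches the point $y(t)$ at time
\[\int_0^t\sqrt{1+|y'|_2^2}\leqslant t+m\len(t)\leqslant(1+m)\len(t).\]
Fix an integer $c$ and let $T_n=(1+m)\Theta(n^c)$. At time $T_n$, the first
component of this trajectory is thus within $e^{-n^c}$ of $F(x)$. Apply
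Lemma~\ref{lem:replay} to $(Y,T)'=(T\,V(Y),0)$ with initial values
$\big(q(2^{-n}(1+x_n/2)),T_n\big)$, and evaluate at $s=1$. As $c$ is
arbitrary, the sequence $(2^{-n}a_n)$ is interpolable.

To remove the factor $2^{-n}$, apply Lemma~\ref{lem:replay} to
\[(Y,T,S)'=\big(2T(1-S)Y,\,0,\,1\big),\qquad
(Y,T,S)(0)=(2^{-n}a_n,\,n\ln2,\,0).\]
The first component is $2^{-n(1-s)^2}a_n$. It is bounded by $1$ and equals
$a_n$ at $s=1$. \qed
\end{proof}

Taking constant functions $F_n$, we see that a polynomially bounded sequence
of rationals computable in time $\poly(n)$ is interpolable. The output of a
$\K$-algorithm may depend on the approximations it receives, so we need a
version with several outputs.

\begin{lemma}[Tables]\label{lem:table}
Let $B_n\leqslant\poly(n)$ be integers computable in time $\poly(n)$. Consider
a $\K$-algorithm that maps $n$, in unary, to a rational vector of fixed
dimension and norm at most $B_n$. There are finitely many interpolable
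sequences $(\omega^i_n)$ and $(a^i_n)$ such that, for every $n$:
\begin{itemize}
\item $\omega^i_n\geqslant0$, $\sum_i\omega^i_n=1$ and
$\nrm{a^i_n}\leqslant B_n$;
\item if $\omega^i_n>0$, then $a^i_n$ is a possible output on input $n$.
\end{itemize}
\end{lemma}

\begin{proof}
After rational affine changes, the constants of the algorithm are
$\kappa_1,\dots,\kappa_s\in[1/3,2/3]$. Let $m=m(n)\geqslant3$ be a polynomial
bound on its running time. A vector $k\in\{0,\dots,2^m-1\}^s$ with
$\nrm{k-2^m\kappa}<1$ provides valid answers to all queries. For any $k$ in
this range, let $F_n(\sum_a2^{-am}k_a)$ be the output obtained with the
answers provided by $k$. If no vector of norm at most $B_n$ is produced in
time, let this value be $0$. Put $F_n(1)=0$, and interpolate affinely between
consecutive multiples of $2^{-sm}$.

We use piecewise affine versions of the functions in Lemma~\ref{lem:glue}. Let
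$\bar\omega_0$ be $1$ within distance $1/4$ of $2\Z$, be $0$ at distance at
least $3/4$, and be affine in between. Let $\bar\omega_1=1-\bar\omega_0$. Let
$\bar\rho_i$ give the nearest point of $i+2\Z$ within distance $3/4$ of that
set, and be affine in between. For $i\in\{0,1\}^s$, put
\[\omega^i_n=\prod_a\bar\omega_{i_a}(2^m\kappa_a),\qquad
a^i_n=F_n\Big(\sum_a2^{-am}\bar\rho_{i_a}(2^m\kappa_a)\Big).\]
The two listed properties hold by construction. The constant sequences
$\kappa_a$ are interpolable. By Lemma~\ref{lem:compute}, so are the factors of
the product and the terms of the sum. A second application of that lemma gives
$(a^i_n)$. \qed
\end{proof}

\section{GPAC approximation}\label{sec:approx}

\subsection{Assembling local approximations}

Fix an integer $c\geqslant3$. At level $N$, a large integer, we use the cells
and sample points
\[Q_{N,j}=\{x:\nrm{N^cx-j}<1\},\qquad \xi_{N,j}=N^{-c}(j-\sgn j),\]
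where $j\in\Z^d$, $\nrm{j}\leqslant N^{c+1}$, and the sign is taken
coordinatewise. No other value of $j$ gives a cell meeting $D_N$. If
$x\in Q_{N,j}\cap D_N$, each coordinate of $\xi_{N,j}$ lies between $0$ and
the same coordinate of $x$. So $\xi_{N,j}\in I$, and
\begin{equation}\label{eq:sample}
\nrm{x-\xi_{N,j}}<2N^{-c},\qquad[\xi_{N,j},x]\subseteq D_{2N}.
\end{equation}
We number the cells by the polynomial
\[\iota(N,j)=N^{(c+2)d+2}+\sum_{a=1}^dj_aN^{(c+2)(a-1)}.\]
The sum determines $j$ and has absolute value less than $N^{(c+2)d}$. Hence
$\iota$ is injective on the cells of large level, and
$N^2\leqslant\iota(N,j)\leqslant\poly(N)$. The pair $(N,j)$ can be recovered
from $n=\iota(N,j)$ in time $\poly(n)$. When we define sequences below, we set
their terms to $0$ at all other indices $n$.

\begin{lemma}[Assembly]\label{lem:assembly}
Let $H\in\G$ be defined on $\R^{1+d}$ and let $\delta$ be nonincreasing.
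Assume that
\[|H(\iota(N,j),x)-f(x)|\leqslant\delta(N)\]
for all large $N$, all $j$ and all $x\in Q_{N,j}\cap D_N$. If
$\delta(N)=O(2^{-N})$, then $f$ is GPAC-approximable over $I$ but $\Gamma$. If
$\delta(N)=O(1/N)$, then it is approximable with error $1/\mu$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:glue} to the variable $j$ of $H(\iota(N,j),x)$, and
substitute $t=N^cx$ and $\mu=N$. This gives $G_1\in\G$ on $\R^{1+d}$ with
$|G_1(N,x)-f(x)|\leqslant\delta(N)+e^{-N}$ for large integers $N$ and
$x\in D_N$. Apply the lemma again to the first variable of $G_1$, with
$\mu=t$, to get $G_2(t,x)$. The integers at distance less than $1$ from $t$
are at least $N=\lfloor t\rfloor$. Hence, for large $t$,
\[|G_2(t,x)-f(x)|\leqslant\delta(N)+2e^{-N}\qquad(x\in D_N).\]
Finally, substitute $t=C(1+|x|_2^2+\mu+\lambda)$ for a large integer $C$. If
$x\in I$ and $\dist(x,\Gamma)\geqslant1/\lambda$, then $x\in D_N$. The error
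is at most $e^{-\mu}$ in the first case and $1/\mu$ in the second. \qed
\end{proof}

\subsection{The characterization in one variable}

\begin{theorem}[Characterization of GPAC-approximable functions]
\label{th:main}
Let $\K$ be a generable field, $I\subseteq\R$ an open interval and
$\Gamma\subseteq I$. A function $f:I\to\R$ is GPAC-approximable over $I$ but
$\Gamma$ if and only if both of the following conditions hold.
\begin{itemize}
\item[(J)] $f\in C^\infty(I^*)$, and there is a system $p$ with the following
property. For every $r$ there is $c_0$ such that, for all large $N$ and all
$x\in D_N$, some real vector $z$ satisfies
\[\nrm{z}\leqslant N^{c_0}\qquad\text{and}\qquad
\nrm{\Phi_r(z)-\jet_rf(x)}\leqslant2^{-N}.\]
\item[(C)] Some $\K$-algorithm, given $N$ in unary and a rational $x\in D_N$,
computes $f(x)$ within $2^{-N}$.
\end{itemize}
It suffices to check (J) for the single order $r(p)+1$. If $\K=\R$, condition
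(C) can be omitted. Both conditions are necessary in every dimension.
\end{theorem}

Nothing is required of the algorithm outside $D_N$. In particular, it does not
have to recognize $\Gamma$.

\begin{proof}
\emph{Necessity.} Apply Lemma~\ref{lem:conv} with $\varepsilon(\mu)=e^{-\mu}$,
and take $z=y^m(x)$ with $m=2(r+1)N$. For $|\alpha|\leqslant r$ and large $N$,
the right side of \eqref{eq:conv} is at most $2^{-N}$. This gives (J).

For (C), compute $g(x,N+1,N)$ within $2^{-N-1}$. To do so, solve the system of
$g$ along the segment from its base point to $(x,N+1,N)$, treating the
direction as additional constant components. The solution is bounded by
$\poly(N)$ on this segment, and the base point and initial values have
coordinates in $\K$. So Proposition~\ref{prop:solve} gives a $\K$-algorithm.

\emph{Sufficiency.} We take $p$ with rational coefficients and put $r=r(p)$.
Let $c_0$ be an integer exponent given by (J) at order $r+1$, and put
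$A=(2N)^{c_0}+1$. Choose $c\geqslant3$ such that $4N^{-c}\leqslant A^{-c_p}$
for large $N$, and use the cells associated with $c$.

We first describe a $\K$-algorithm. On input $n=\iota(N,j)$, with
$\xi=\xi_{N,j}$, it returns a rational vector $z$ such that
\begin{equation}\label{eq:spec}
\nrm{z}\leqslant A,\qquad\text{and}\qquad
\nrm{\Phi_r(z)-\jet_rf(\xi)}\leqslant2^{-N}\ \text{ if }\xi\in D_{2N}.
\end{equation}
Suppose that $\xi\in D_{2N}$. By (J), the derivatives of $f$ up to order $r+1$
are bounded by $\poly(N)$ on $D_{4N}$. Let $h=\pm2^{-3N}$ with
$h\xi\leqslant0$. For large $N$, the segment $[\xi,\xi+rh]$ lies in $D_{4N}$.
Use (C) to evaluate $f(\xi+ih)$ within $2^{-(3r+4)N}$ for
$0\leqslant i\leqslant r$. Finite differences then give a rational vector $v$
within $4^{-N}$ of $\jet_rf(\xi)$. By (J) at level $2N$, the inequalities
\[\nrm{z}\leqslant(2N)^{c_0},\qquad\nrm{\Phi_r(z)-v}\leqslant2\cdot4^{-N}\]
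have a real solution. The number of unknowns, the number of inequalities and
their degrees are fixed, and the coefficients have $\poly(N)$ bits. So a real
algebraic solution can be found, and approximated to $3N$ bits, in time
$\poly(N)$ \citep[Ch.~10--13]{BPR06}. The resulting rational vector satisfies
\eqref{eq:spec}, with error at most $4\cdot4^{-N}$.

We run this procedure with a clock for every $\xi$, and return $0$ if it does
not produce a vector of norm at most $A$. Then \eqref{eq:spec} holds in all
cases. If $\K=\R$, condition (C) is not needed: by (J) there are rational
vectors with $\poly(N)$ bits satisfying \eqref{eq:spec}, and
Remark~\ref{rem:advice} provides the algorithm.

Lemma~\ref{lem:table}, with $B_n=A$, gives interpolable weights $\omega^i_n$
and vectors $z^i_n$. The sequences $\xi_n=\xi_{N,j}$, $T_n=2N^{-c}$ and
$M_n=N^c/2$ are interpolable by Lemma~\ref{lem:compute}. As $d=1$, every
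vector belongs to $\Sigma$. By Lemma~\ref{lem:shadow}(a), the curves
\[Y^i_n(s)=\psi(T_ns,z^i_n)\]
exist on $[-2,2]$ and are bounded by $A+1$. They are interpolable by
Lemma~\ref{lem:replay}, applied to $(Y,T)'=(T\,p(Y),0)$.

Let $x\in Q_{N,j}\cap D_N$ and $s=M_n(x-\xi_n)$. By \eqref{eq:sample}, we have
$|s|<1$ and $[\xi_n,x]\subseteq D_{2N}$. If $\omega^i_n>0$, then $z^i_n$
satisfies \eqref{eq:spec}. Condition (J) at level $2N$ provides the vectors
$z'$ required by Lemma~\ref{lem:shadow}(b), with $\eta=2^{-N}$. Therefore
\[\Big|\sum_i\omega^i_n\,Y^i_{n,1}\big(M_n(x-\xi_n)\big)-f(x)\Big|
\leqslant5\cdot2^{-N}.\]
In this finite sum, replace each of $\omega^i_n$, $Y^i_n$, $M_n$ and $\xi_n$
by a function of $\G$ that interpolates it within $e^{-n}$. This gives a
function $H(n,x)$ of $\G$, defined on $\R^2$. By the Lipschitz bound of
Proposition~\ref{prop:stable}, the sum changes by at most $\poly(n)e^{-n}$,
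which is less than $2^{-N}$ for large $N$. Lemma~\ref{lem:assembly} completes
the proof. \qed
\end{proof}

\begin{remark}[The piecewise and periodic theorems]
Finitely many systems $p^{(i)}$ in one variable can be merged. Take their
product, add constant components $\sigma_i$, and add a first component $Y_0$
with $Y_0'=\sum_i\sigma_i(Y^{(i)}_1)'$. So (J) is preserved by finite
piecewise definitions, and it is clearly preserved by periodic repetition.
Condition (C) is preserved too when the breakpoints and the period lie in
$\K$: one locates $x$ using approximations of these constants, and (J) bounds
$f'$. Thus Theorem~\ref{th:main} contains both approximation theorems of
\citet{BGP17a}.
\end{remark}

\begin{example}[Infinitely many pieces]
Suppose that on each component of $I^*$, the function $f$ is the first
component of a solution of one fixed system, and that these solutions are
bounded by $\poly(N)$ on $D_N$. Then (J) holds with error $0$, so $f$ is
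GPAC-approximable exactly when (C) holds. For every $\K$, this covers the
prime counting function with $\Gamma=\Z$, the tangent with its poles as
exceptions, the Gauss map $1/x-\lfloor1/x\rfloor$ on $(0,1)$ with
$\Gamma=\{1/n:n\geqslant2\}$, and the Cantor staircase with the Cantor set as
exceptions.
\end{example}

\begin{example}[Nonanalytic points that are not exceptions]
Let $E\subseteq[0,1]$ be closed and nowhere dense, with $0,1\in E$. On each
bounded component $(a,b)$ of $\R\setminus E$, let $f=e^{-1/q}$ with
$q=(x-a)(b-x)$. Let $f=0$ elsewhere. The vector $(f,1/q,q')$ solves
\[Y'=(Y_1Y_2^2Y_3,\ -Y_2^2Y_3,\ -2).\]
We have $|f^{(k)}|\leqslant\poly(1/q)e^{-1/q}$ and $q\leqslant\dist(x,E)$, so
$f$ is smooth. Condition (J) holds with $\Gamma=\emptyset$: take
$z=(f,1/q,q')$ where $q\geqslant1/N$, and $z=0$ elsewhere. Hence, for $\K=\R$,
the function $f$ is GPAC-approximable over $\R$ without exceptions. It is
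analytic exactly outside $E$, so the dense open set in
Theorem~\ref{th:rigid}(b) can have a complement of positive measure.
\end{example}

\begin{example}[Functions that are not approximable]\label{ex:gamma}
A generable function of one variable satisfies an algebraic differential
equation, and Euler's Gamma function satisfies none \citep{Hol87}. By
Theorem~\ref{th:rigid}, the Gamma function is not approximable with
superpolynomial error on any interval, unless the exceptions are dense.

The function $\sin(x)/x$ is GPAC-approximable over $\R$ but $\{0\}$, by
Theorem~\ref{th:main} with $1/x$ as an auxiliary component. The exception
cannot be removed. Otherwise, by Theorem~\ref{th:rigid}(a), its even
derivatives $(-1)^k/(2k+1)$ at $0$ would lie in the ring generated by the
coordinates of one vector $z$ and the coefficients of $p$. But only finitely
many primes are invertible in a finitely generated subring of $\R$.
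Denominator obstructions of this kind are known from the study of constructible
differentially finite series \citep{BR90}.
\end{example}

\subsection{Polynomial error}

With error $1/\mu$, no differential condition remains, and the dimension is
arbitrary.

\begin{theorem}[Approximation with polynomial error]\label{th:holder}
Let $d\geqslant1$. A function $f:I\to\R$ is approximable over $I$ but $\Gamma$
with error $1/\mu$ if and only if both of the following conditions hold.
\begin{itemize}
\item[(H)] There is $c_0$ such that, for all large $N$, we have
$|f|\leqslant N^{c_0}$ on $D_N$, and $|f(x)-f(x')|\leqslant1/N$ for all
$x,x'\in D_N$ with $\nrm{x-x'}\leqslant N^{-c_0}$.
\item[(C$'$)] Some $\K$-algorithm, given $N$ in unary and a rational
$x\in D_N$, computes $f(x)$ within $1/N$.
\end{itemize}
If $\K=\R$, condition (C$'$) can be omitted.
\end{theorem}

\begin{proof}
If $g$ approximates $f$, then $g(\cdot,3N,N)$ is within $1/(3N)$ of $f$ on
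$D_N$. It is bounded by $\poly(N)$ and is $\poly(N)$-Lipschitz on
$I\cap[-N,N]^d$. This gives (H), and (C$'$) follows as in
Theorem~\ref{th:main}.

Conversely, choose $c\geqslant3$ with $2N^{-c}\leqslant(2N)^{-c_0}$ for large
$N$. On input $n=\iota(N,j)$, run the algorithm of (C$'$) on
$(2N,\xi_{N,j})$ with a clock. Return $0$ unless it produces a number of
absolute value at most $(2N)^{c_0}+1$. If $\K=\R$, use
Remark~\ref{rem:advice} instead. Lemma~\ref{lem:table} gives an interpolable
sequence $a_n=\sum_i\omega^i_na^i_n$. By \eqref{eq:sample} and (H), we have
$|a_n-f(x)|\leqslant1/N$ for $x\in Q_{N,j}\cap D_N$. Let $\ell$ interpolate
$(a_n)$ within $e^{-n}$, and apply Lemma~\ref{lem:assembly} to
$H(t,x)=\ell(t)$. \qed
\end{proof}

If $I$ is bounded and $\Gamma$ is empty, (H) says that $f$ is H\"older
continuous with some positive exponent. In particular, the Gamma function on
$(1,2)$ is approximable with error $\mu^{-k}$ for each fixed $k$. By
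Example~\ref{ex:gamma}, no single $g$ achieves all these rates.

\subsection{Piecewise analytic functions of several variables}

Our last result is an exact form of the piecewise theorem in any dimension. It
makes no assumption on the shape of the pieces, and the solutions that
generate them may blow up at the boundary at any rate.

\begin{theorem}[Finitely many analytic pieces]\label{th:pieces}
Let $\K=\R$. Let $U_1,\dots,U_k$ be disjoint bounded connected open subsets of
$\R^d$, and let $\Gamma$ be the complement of their union. Assume that the
restriction of $f$ to each $U_i$ extends analytically to a neighborhood of
$\overline{U_i}$. Then $f$ is GPAC-approximable over $\R^d$ but $\Gamma$ if
and only if it is generable on each $U_i$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{th:rigid}(c). For sufficiency, we use two facts on
globally subanalytic sets \citep{DM96}. Bounded ones can be triangulated. A
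positive globally subanalytic function of $N$ lies between $N^{-c}$ and $N^c$
for some $c$ and all large $N$. The second fact implies that a continuous
globally subanalytic function on a Euclidean space satisfies (H).

\emph{Cutoffs.} For a bounded open set $W$, let
$\delta_W(x)=\dist(x,\R^d\setminus W)$. By Theorem~\ref{th:holder}, some
function $\tilde\delta_W(x,\mu)$ of $\G$ is within $1/\mu$ of $\delta_W(x)$ on
all of $\R^d$. For $\Lambda,\nu>0$, put
\[\phi_W(x,\Lambda,\nu)=\tfrac12+\tfrac12
\tanh\big(\nu(8\Lambda\tilde\delta_W(x,8\Lambda)-4)\big).\]
This function is within $e^{-\nu}$ of $1$ if $\delta_W(x)\geqslant1/\Lambda$,
and within $e^{-\nu}$ of $0$ if $\delta_W(x)\leqslant1/(4\Lambda)$.

It suffices to find, for each $U=U_i$, a function $g_U\in\G$ on
$\R^d\times(0,\infty)^2$ that is within $e^{-\mu}$ of $f$ where
$\delta_U\geqslant1/\lambda$. Indeed, we can then take
$g=\sum_i\phi_{U_i}(x,\lambda,\nu)\,g_{U_i}(x,\nu,\lambda)$ with
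$\nu=C(1+\mu+\lambda+|x|_2^2)$ and $C$ large.

\emph{A better domain.} Fix $U$, and write $f$ also for its analytic extension
to a connected neighborhood $U'$ of $\overline U$.
Proposition~\ref{prop:local} gives a solution $y=(s_1,\dots,s_l,1/\Delta)$ on
$\{\Delta\neq0\}$. Cover $\overline U$ by finitely many open cubes with
closures in $U'$, and remove the zeros of $\Delta$ from their union. The
resulting open set $W$ contains $U$. The set $W$ and the restriction of $y$ to
it are globally subanalytic, so $\nrm{y}\leqslant\poly(1/\delta_W)$ on $W$.

Triangulate a large cube compatibly with $W$, and subdivide barycentrically.
Then $W$ is the union of the open stars $W_1,\dots,W_m$ of the vertices
$x_1,\dots,x_m$ that it contains. Each star has a continuous globally
subanalytic contraction $\Pi_a:W_a\times[0,1]\to W_a$, with $\Pi_a(x,0)=x_a$
and $\Pi_a(x,1)=x$. By the second fact above, there is a polynomial
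$\Lambda=\Lambda(\lambda)\geqslant1$ such that $\delta_W(x)\geqslant1/\lambda$
implies $\max_a\delta_{W_a}(x)\geqslant1/\Lambda$.

\emph{Generable maps into $W$.} Define
\[\Psi_a(x,\Lambda)=\Pi_a\big(x,\min(1,32\Lambda\delta_{W_a}(x)-1)\big)
\quad\text{if }32\Lambda\delta_{W_a}(x)>1,\]
and $\Psi_a(x,\Lambda)=x_a$ otherwise. This map is continuous and globally
subanalytic on $\R^{d+1}$. It equals $x$ if
$16\Lambda\delta_{W_a}(x)\geqslant1$. For bounded $\Lambda$, its values lie in
a compact subset of $W$. Hence $\delta_W(\Psi_a)\geqslant1/\poly(\Lambda)$.

Let $\nu=(C+\mu+\lambda+|x|_2^2)^C$ with $C$ a large integer. By
Theorem~\ref{th:holder}, some function $\widetilde\Psi_a(x,\mu,\lambda)$ of
$\G$ is within $1/\nu$ of $\Psi_a(x,\Lambda)$. Put
\[P_a=\phi\,x+(1-\phi)\widetilde\Psi_a,\qquad
\phi=\phi_{W_a}(x,4\Lambda,\nu).\]
At every point, either $\Psi_a=x$ or $\phi\leqslant e^{-\nu}$. So
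$\nrm{P_a-\Psi_a}\leqslant2/\nu$, and therefore
$\delta_W(P_a)\geqslant1/\poly(\Lambda)$ everywhere. It follows that
$y\circ P_a$ is polynomially bounded. By the chain rule, it solves a system
together with the solution that defines $P_a$. Thus $f\circ P_a\in\G$. If
$\delta_{W_a}(x)\geqslant1/(4\Lambda)$, then $\nrm{P_a-x}\leqslant e^{-\nu}$,
and so $|f(P_a)-f(x)|=O(e^{-\nu})$.

\emph{Conclusion.} With $\phi_a=\phi_{W_a}(x,\Lambda,\nu)$, let
\[g_U=\sum_{a=1}^m\phi_a\prod_{b<a}(1-\phi_b)\;f(P_a).\]
If $\delta_U(x)\geqslant1/\lambda$, some $\phi_a$ is at least $1-e^{-\nu}$.
The sum of the weights, which is $1-\prod_a(1-\phi_a)$, is then within
$e^{-\nu}$ of $1$. In each term, either the weight is at most $e^{-\nu}$, or
$f(P_a)=f(x)+O(e^{-\nu})$. Since $f$ is bounded on $W$, we get
$|g_U-f(x)|=O(e^{-\nu})$, which is at most $e^{-\mu}$ for large $C$. \qed
\end{proof}

\begin{remark}[What remains open]\label{rem:open}
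For $d\geqslant2$, we do not know whether (C) and (J), with $z\in\Sigma$,
imply GPAC-approximability. Lemmas~\ref{lem:shadow} and~\ref{lem:assembly}
hold in every dimension. The missing step is Lemma~\ref{lem:replay}: adding a
reset term to a system in several variables can destroy its integrability.
Theorem~\ref{th:pieces} avoids this step because it involves only finitely
many solutions.
\end{remark}

\end{document}
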